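\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bC}{\bar{C}}
\let\L=\Lambda \let\l=\lambda
\def\<{\langle} \def\>{\rangle}
\newcommand{\qed}{\hfill\rule{3mm}{3mm}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title{A tree graph inequality and optimal clustering bounds for unbounded spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11.8cm}{\small
{\bf Abstract.}
For the complex $|\psi|^4$ lattice model with a diagonally dominant quadratic part, we show that every truncated correlation is bounded by a sum of tree Feynman diagrams, at every value of the coupling $\l$. The resulting $l^1$-clustering bound has the best possible constant for each number $n$ of points. This proves a conjecture of Abdesselam, Procacci and Scoppola, without its assumption that $\l$ is small. For any summable pair potential with positive Fourier transform, we show that the optimal clustering bound is $n!\min\{\l^{n/2-1},\l^{-n/4}\}$ up to a factor exponential in $n$. Among pair potentials with bounded Fourier transform, these hypotheses are necessary.}
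\end{center}

\tableofcontents

\section{Introduction}

We study the following lattice model. Let $\Gamma$ be either $\Z^d$ or a torus $\Z^d/L\Z^d$, and let $\L\subset\Gamma$ be finite and nonempty. This covers both free and periodic boundary conditions. A field is an element $\psi\in\C^\L$, extended by zero to $\Gamma$, and a star denotes complex conjugation. A pair potential $J:\Z^d\to\C$ defines a matrix $A$ indexed by $\L$ through
\[
(A\psi)(x)=\sum_{w\in\Z^d}J(w)\psi(x-w)\ .
\]
We write $\<\,\cdot\,\>_b$ for the probability measure on $\C^\L$ with density proportional to $e^{-H}$, where
\begin{equation}
H(\psi)=\sum_{x\in\L}\Big[\psi^*(x)(A\psi)(x)+\frac{\l}{4}|\psi(x)|^4-b(x)\psi^*(x)-b^*(x)\psi(x)\Big]\ .
\label{ham}
\end{equation}
The external field $b\in\C^\L$ is zero, and is omitted from the notation, unless we say otherwise. Our standing assumptions are:
\begin{itemize}
\item $\l>0$;
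\item $J(w)^*=J(-w)$, so that $A$ is Hermitian;
\item $\|J\|_1=\sum_w|J(w)|<\infty$, except in Theorem \ref{necthm}.
\end{itemize}
We put $J_{\neq}=\sum_{w\neq0}|J(w)|$ and $\hat J(p)=\sum_wJ(w)e^{-ip\cdot w}$. We call $J$ ferromagnetic if $J(w)\le0$ for all $w\ne0$.

Let $\<\,\cdot,\ldots,\cdot\,\>^{\rm T}_b$ denote truncated correlations, that is, joint cumulants. An $l^1$-clustering bound is an estimate, uniform in $\L$, on
\[
\K_n=\max_{x_1,\sharp_1,\ldots,\sharp_n}\ \sum_{x_2,\ldots,x_n\in\L}
|\<\psi^{\sharp_1}(x_1),\ldots,\psi^{\sharp_n}(x_n)\>_b^{\rm T}|\ ,
\]
where each $\psi^{\sharp_i}$ is $\psi$ or $\psi^*$. When $b=0$, the symmetry $\psi\to e^{i\theta}\psi$ makes a truncated correlation vanish unless $\psi$ and $\psi^*$ occur equally often. We will consider two regimes, the second of which contains the first:
\begin{itemize}
\item $m=J(0)-J_{\neq}>0$, the diagonally dominant regime;
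\item $m_0=\min\hat J>0$, the general massive regime.
\end{itemize}

Abdesselam, Procacci and Scoppola~\cite{APS} treated the first regime, for $J$ of finite range and free boundary conditions. They obtained bounds of the form $c^nn!$ when $J(0)$ is large, when $J_{\neq}$ is small, and when $\l$ is large. For small $\l$ they proved that $\K_n\le c_1(N,J)c_2(J)^n\l^Nn!$ whenever $n\ge2N+2$. They conjectured~\cite[Conjecture 1]{APS} that, for small $\l$ and all even $n$,
\begin{equation}
\K_n\le c(J)^n\,\l^{\frac n2-1}\,n!\ ,
\label{conj}
\end{equation}
which is the size of the tree diagrams of perturbation theory. We will see that the tree diagrams themselves give an upper bound, for every $\l$.

To state this, let $\bA$ be the real matrix with $\bA(x,x)=A(x,x)$ and $\bA(x,y)=-|A(x,y)|$ for $x\neq y$, and let $\bC=\bA^{-1}$. For ferromagnetic $J$, $\bC$ is the free propagator. Let $\T_k$ be the set of oriented trees with the following properties. There are $2k$ leaves, labeled $1,\ldots,2k$, and the edge at leaf $i$ points towards that leaf if and only if $i\le k$. There are $k-1$ unlabeled internal vertices, each with two incoming and two outgoing edges. Define
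\[
\mathcal{T}(x_1,\ldots,x_{2k})=\sum_{T\in\T_k}\ \sum_{(x_a)_{a\ {\rm internal}}}\ \prod_{\{a,a'\}\in T}\bC(x_a,x_{a'})\ ,
\]
where the positions of the internal vertices run over $\L$ and the product is over edges. Our results are as follows.

\begin{Theorem}\label{treethm}
Suppose that $m=J(0)-J_{\neq}>0$. Then for every $\l>0$, every volume $\L$, every $k\ge1$ and all $x_1,\ldots,x_{2k}\in\L$,
\[
|\<\psi(x_1),\ldots,\psi(x_k),\psi^*(x_{k+1}),\ldots,\psi^*(x_{2k})\>^{\rm T}|
\le\l^{k-1}\,\mathcal{T}(x_1,\ldots,x_{2k})\ .
\]
\end{Theorem}

\begin{Theorem}\label{sharpthm}
Under the same hypothesis, for every $\l>0$, $\L$ and $k\ge1$,
\begin{equation}
\K_{2k}\le\frac{k!\,(3k-3)!}{2^{k-1}(2k-1)!}\ \frac{\l^{k-1}}{m^{3k-2}}\ \le\ (2k)!\ \frac{\l^{k-1}}{m^{3k-2}}\ .
\label{sharp}
\end{equation}
In particular (\ref{conj}) holds. For every ferromagnetic $J$ and every $k$, the ratio of the two sides of the first inequality has supremum $1$ over $\l$ and $\L$.
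\end{Theorem}

\begin{Theorem}\label{generalthm}
Suppose that $\min\hat J>0$. There is a constant $c(J)$ such that, for every $\l>0$, every volume $\L$, every external field $b$ and every $n\ge2$,
\begin{equation}
\K_n\le c(J)^n\ n!\ \min\{\l^{\frac n2-1},\l^{-\frac n4}\}\ .
\label{general}
\end{equation}
Moreover, for $b=0$ and all $x\in\L$,
\begin{equation}
\sum_{y\in\L}|\<\psi(x)\psi^*(y)\>-A^{-1}(x,y)|\le c(J)\,\l\ .
\label{twopt}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{lowerthm}
Suppose that $\min\hat J>0$, and let $\sigma=\|J\|_1+\sqrt\l$. There is an absolute constant $c_0>0$ such that, for every $\l>0$ and every $\L$,
\[
\limsup_{k\to\infty}\Big(\frac{\K_{2k}}{(2k)!}\Big)^{1/k}\ge c_0\,\frac{\l}{\sigma^3}\ .
\]
If $J$ is ferromagnetic, or if $\L$ is a single site, then for every $k\ge1$
\[
\K_{2k}\ge c_0^k\,(2k)!\ \frac{\l^{k-1}}{\sigma^{3k-2}}\ .
\]
\end{Theorem}

\begin{Theorem}\label{necthm}
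Let $J$ be the sequence of Fourier coefficients of a bounded real function $\hat J$. Suppose that $\K_2\le c$ for all finite $\L\subset\Z^d$ and all sufficiently small $\l$. Then $J$ is summable and $\hat J\ge1/c$.
\end{Theorem}

\begin{Remark}
Since $\sigma\le(1+\|J\|_1)\max\{1,\sqrt\l\}$, Theorems \ref{generalthm} and \ref{lowerthm} give, for all even $n$ and all $\l>0$,
\[
c'(J)^{-n}\le\frac{\sup_\L\K_n}{n!\,\min\{\l^{n/2-1},\l^{-n/4}\}}\le c'(J)^n\ .
\]
We do not determine the best constant in (\ref{general}). For a nonferromagnetic $J$ in a prescribed volume, the lower bound is obtained only along a subsequence of orders.
\end{Remark}

The question in~\cite{APS} came from the work of Lukkarinen and Spohn~\cite{LS} on the kinetic limit of the discrete nonlinear Schr\"odinger equation. Their Assumption 2.1 asks for $\K_n\le\l c^nn!$ for $n\ge4$, together with a two-point estimate. It is posed on the torus, for exponentially decaying hopping and any chemical potential below the band. This is a case of our second regime, so Theorem \ref{generalthm} establishes the assumption in that generality.

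Several other results concern small coupling. Lohmann~\cite{Lohmann} proved factorial bounds with tree decay for a wide class of exponentially decaying covariances, by a cluster expansion which does not extract the tree level power of $\l$. That power does appear in the loop vertex expansion. The closest earlier statement we know is due to Magnen and Rivasseau~\cite{MR}. For the weakly coupled continuum $\phi^4$ theory in one momentum slice, they give a pointwise bound with the factor $(2k)!K^k|\l|^{k-1}$, proved for $k=1$ and sketched in general. See~\cite{FGPV,Rivasseau} for later loop vertex expansions of cumulants. That method may well be adaptable to (\ref{conj}) for small $\l$, but we know of no written proof.

At arbitrary coupling, tree bounds on the truncated four-point function of ferromagnets go back to Aizenman~\cite{Aizenman} and to Brydges, Fr\"ohlich and Sokal~\cite{BFSokal}. These involve the interacting propagator, which is stronger than using the free one. For Ising ferromagnets, the signs and the monotonicity of all the cumulants are known~\cite{Shlosman,CJN}. Theorem \ref{treethm} holds for all orders and allows couplings of any sign or phase. Its proof uses none of these inequalities.

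To prove Theorem \ref{treethm}, we let the mass vary from site to site. The Schwinger-Dyson equations for the first two moments in an external field then become a closed first order system, which obeys a maximum principle. The operator in this system generates the random walk representation of Brydges, Fr\"ohlich and Spencer~\cite{BFSpencer}. Closing a recursion over a family of one-body potentials is also the idea behind the work of Michelen and Perkins on repulsive gases~\cite{MP}. The key point here is that the one term which creates loops is dominated by the damping due to the mass shift.

For Theorem \ref{generalthm} we differentiate the Langevin dynamics~\cite{PW} with respect to $b$. At first order this is the representation of Helffer and Sj\"ostrand~\cite{HS}, see also~\cite{NS}. We control all orders at once, for each path of the noise. The localization in \S\ref{propsec} is modeled on Sj\"ostrand's proof of Wiener's lemma~\cite{Sjostrand}, and the auxiliary field in \S\ref{largesec} is used as by Bauerschmidt and Bodineau~\cite{BB}.

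We end with some notation. Throughout, $g=\l/2$. We regard $\C$ and $\C^\L$ as real Euclidean spaces, with $z\cdot z'=\Re(z^*z')$, and we write $\|\cdot\|_2$ for the norm of $\C^\L$. Inequalities between real functions on $\L$ are pointwise. The graph distance on $\Gamma$ is $|x-y|$, and $\delta_x$ is the indicator of the site $x$.

\section{Preliminaries}

\subsection{Basic properties of the model}

In the general massive regime, Fourier transformation on $\Gamma$ shows that $A\ge m_0$ as a quadratic form. In the diagonally dominant regime we have $m_0\ge m$ and $\bA\mathbf{1}\ge m$. The Neumann series then shows that $\bC$ exists and has nonnegative entries, so that
\begin{equation}
\sum_{y\in\L}\bC(x,y)\le\frac1m\ .
\label{rowsum}
\end{equation}
For a polynomial $F$ in $\psi$ and $\psi^*$, integration by parts gives
\begin{equation}
\Big\<\big((A\psi)(x)+g|\psi(x)|^2\psi(x)-b(x)\big)F\Big\>_b=\Big\<\frac{\partial F}{\partial\psi^*(x)}\Big\>_b\ .
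\label{ibp}
\end{equation}

\begin{Lemma}\label{moments}
Let $A$ in (\ref{ham}) be any Hermitian matrix with $A\ge m_0>0$. For each integer $p\ge0$, the moment $\<\|\psi\|_2^{2p}\>_b$ is bounded in terms of $p$, $|\L|$, $m_0$ and $\|b\|_2$ only.
\end{Lemma}

\noindent{\bf Proof:}
The divergence theorem gives
$\<\|\psi\|_2^{2p}\,\psi\cdot\nabla H\>_b=2(|\L|+p)\<\|\psi\|_2^{2p}\>_b$.
Since $\psi\cdot\nabla H\ge m_0\|\psi\|_2^2-\|b\|_2^2/m_0$, the claim follows by induction on $p$.
\qed

\subsection{Formal power series and tree diagrams}\label{seriessec}

We work with formal power series, with complex coefficients, in the variables $h(x)$ and $h^*(x)$, $x\in\L$. A smooth function of $h\in\C^\L$ has a Taylor series of this kind at $h=0$. Complex conjugation of functions corresponds to the operation $f\mapsto f^*$ which conjugates the coefficients and exchanges $h$ with $h^*$. We write $f\preceq F$ if each coefficient of $f$ is bounded in modulus by the corresponding coefficient of $F$. This relation is preserved by sums, by products and by $*$.

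Applying $\partial/\partial b(y)$ to a truncated correlation adds the argument $\psi^*(y)$, and applying $\partial/\partial b^*(y)$ adds $\psi(y)$. The Taylor series of $h\mapsto\<\psi(x)\>_{b+h}$ is therefore
\begin{equation}
\sum_{i,j\ge0}\frac1{i!\,j!}\sum_{\substack{y_1,\ldots,y_i\\ z_1,\ldots,z_j}}
\<\psi(x),\psi(y_1),\ldots,\psi(y_i),\psi^*(z_1),\ldots,\psi^*(z_j)\>_b^{\rm T}
\prod_{l=1}^ih^*(y_l)\prod_{l=1}^jh(z_l)\ .
\label{taylor}
\end{equation}

In the diagonally dominant regime, let $(Y_x)_{x\in\L}$ be the unique series without constant term such that
\begin{equation}
Y_x=\sum_{z\in\L}\bC(x,z)\big(h(z)+gY_z^2Y_z^*\big)\ .
\label{treeeq}
\end{equation}
They are determined degree by degree. All the coefficients of $Y$, $Y^*$, $\bA Y$ and $\bA Y^*$ are nonnegative.

\begin{Lemma}\label{treelemma}
For every $k\ge1$,
\[
\prod_{i=2}^k\frac{\partial}{\partial h^*(x_i)}\prod_{i=k+1}^{2k}\frac{\partial}{\partial h(x_i)}\ Y_{x_1}\Big|_{h=0}
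=\l^{k-1}\mathcal{T}(x_1,\ldots,x_{2k})\ ,
\qquad
|\T_k|=\frac{k!\,(3k-3)!}{2^{k-1}(2k-1)!}\ .
\]
\end{Lemma}

\noindent{\bf Proof:}
The first identity is clear for $k=1$. For $k\ge2$, apply the Leibniz rule to (\ref{treeeq}). The labels $2,\ldots,2k$ are split into three nonempty sets, one for each factor of $Y_z^2Y_z^*$. This is the decomposition of a tree at the internal vertex next to leaf $1$, placed at $z$. The two factors $Y_z$ give its incoming branches, and $Y_z^*$ gives its remaining outgoing branch. The incoming branches can be assigned to the factors $Y_z$ in two ways, so the vertex has weight $2g=\l$. The identity follows by induction.

To count the trees, take one site with $\bC=1$ and $\l=2$. Then $Y=h\,u(hh^*)$, where $u(s)=1+s\,u(s)^3$. By Lagrange inversion, the coefficient of $s^{k-1}$ in $u$ is $\frac1{2k-1}\binom{3k-3}{k-1}$. Multiplying it by $k!(k-1)!$ gives $2^{k-1}|\T_k|$.
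\qed

\medskip
The count is equivalent to the enumeration of Wick contractions in~\cite[Lemma 2]{APS}.

\section{The diagonally dominant regime}

In this section $m>0$. We introduce a variable mass $v\in\Omega=[0,\infty)^\L$, and we write $\<\,\cdot\,\>_{b,v}$ for the measure obtained by adding $\sum_xv_x|\psi(x)|^2$ to $H$. Its moments are smooth in $(b,v)$. By Lemma \ref{moments}, for fixed $\L$ and $b$ they are bounded functions of $v\in\Omega$.

\subsection{A maximum principle}

Given continuous functions $V_x:\Omega\to[0,\infty)$, define an operator on families $f=(f_x(v))_{x\in\L}$ by
\[
(\cL_Vf)_x=\sum_{y\in\L}A(x,y)f_y+V_xf_x-g\,\frac{\partial f_x}{\partial v_x}\ .
\]

\begin{Lemma}\label{maxlemma}
Let the functions $f_x:\Omega\to\C$ be bounded and $C^1$, and let the numbers $\varphi_x\ge0$ be independent of $v$. If
\[
|(\cL_Vf)_x|\le(\bA\varphi)_x+V_x\varphi_x\qquad\mbox{on $\Omega$, for all $x$,}
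\]
then $|f_x|\le\varphi_x$ on $\Omega$ for all $x$.
\end{Lemma}

\noindent{\bf Proof:}
Let $\eta=\sup_{x,v}(|f_x(v)|-\varphi_x)$, which is finite, and suppose that $\eta>0$. By diagonal dominance,
\[
\vartheta=\max_x\frac{1}{A(x,x)}\sum_{y\ne x}|A(x,y)|<1\ .
\]
Fix $x$ and $v$. For $s\ge0$ put $F(s)=f_x(v+gs\delta_x)$ and $\beta(s)=A(x,x)+V_x(v+gs\delta_x)$. The hypothesis gives
\begin{align*}
|\beta F-F'|&\le(\bA\varphi)_x+V_x\varphi_x+\sum_{y\neq x}|A(x,y)|(\varphi_y+\eta)\\
&=\beta\varphi_x+\eta\sum_{y\neq x}|A(x,y)|\ \le\ \beta\,(\varphi_x+\vartheta\eta)\ .
\end{align*}
As $F$ is bounded and $\beta\ge m$, we have
\[
F(0)=\int_0^\infty e^{-\int_0^s\beta}\,(\beta F-F')(s)\,ds\ ,\qquad\int_0^\infty e^{-\int_0^s\beta}\,\beta(s)\,ds=1\ .
\]
Hence $|f_x(v)|\le\varphi_x+\vartheta\eta$. Taking the supremum gives $\eta\le\vartheta\eta$, a contradiction.
\qed

\subsection{A closed system for the first two moments}

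For $h\in\C^\L$ and $v\in\Omega$, let
\[
M_x=\<\psi(x)\>_{h,v}\ ,\qquad G_{xz}=\<\psi(x)\psi^*(z)\>_{h,v}\ .
\]
Note that $G$ is not truncated. For any polynomial $\Phi$ in the field,
\[
\<|\psi(x)|^2\Phi\>_{h,v}=G_{xx}\<\Phi\>_{h,v}-\frac{\partial}{\partial v_x}\<\Phi\>_{h,v}\ .
\]
We use this to rewrite the cubic term in (\ref{ibp}), with $A+{\rm diag}(v)$ in place of $A$. The choices $F=1$ and $F=\psi^*(z)$ give
\begin{equation}
(\cL_VM)_x=h(x)\ ,\qquad(\cL_VG_{\cdot z})_x=\delta_z(x)+h(x)M_z^*\ ,\qquad V_x=v_x+gG_{xx}\ge0\ .
\label{closed}
\end{equation}

Let $S_{xz}=S_{xz}(v)$ be the value of $G_{xz}$ at $h=0$, and let $E_{xz}=G_{xz}-S_{xz}$. From now on $\cL$ stands for the operator $\cL_V$ with $V_x=v_x+gS_{xx}$, which does not depend on $h$. Subtracting from the second equation in (\ref{closed}) its value at $h=0$, we obtain
\begin{align}
(\cL M)_x&=h(x)-gE_{xx}M_x\ ,\label{eqM}\\
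(\cL E_{\cdot z})_x&=h(x)M_z^*-gE_{xx}E_{xz}-gE_{xx}S_{xz}\ .\label{eqE}
\end{align}
The last term of (\ref{eqE}) has no counterpart in the tree equation (\ref{treeeq}). The next lemma will let us absorb it into the term $gS_{xx}$ of $\cL$.

\begin{Lemma}\label{keylemma}
Let $\varphi\ge0$ be a function on $\L$ such that $\bA\varphi\ge0$. Then, for all $x,z\in\L$ and $v\in\Omega$,
\[
|S_{xz}|\,\varphi_x\le S_{xx}\,\varphi_z\ .
\]
In particular $|S_{xz}|\le S_{xx}$.
\end{Lemma}

\noindent{\bf Proof:}
We may assume that $z\neq x$ and $\varphi_x>0$. Condition the measure $\<\,\cdot\,\>_{0,v}$ on $\psi(x)=\zeta$. The result is our model in the volume $\L'=\L\setminus\{x\}$, with the external field $h(y)=-A(y,x)\zeta$. Let $M'_y$, $y\in\L'$, be its means, and let $\varphi'_y=|\zeta|\varphi_y/\varphi_x$. For $y\in\L'$, the inequality $(\bA\varphi)_y\ge0$ gives
\[
|h(y)|\le\sum_{y'\in\L'}\bA(y,y')\varphi'_{y'}\ .
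\]
By the first equation in (\ref{closed}), Lemma \ref{maxlemma} applies in the volume $\L'$ and yields $|M'_z|\le|\zeta|\varphi_z/\varphi_x$. Now $S_{zx}=S_{xz}^*$ is the average of $\zeta^*M'_z$ over $\zeta$, and $S_{xx}$ is the average of $|\zeta|^2$. This proves the inequality. The last assertion is the case $\varphi=\mathbf{1}$.
\qed

\subsection{The tree graph inequality}

We now identify $M_x$ and $E_{xz}$ with their Taylor series at $h=0$. Neither has a constant term. Their coefficients are polynomials in the moments of $\<\,\cdot\,\>_{0,v}$, and so they are smooth bounded functions on $\Omega$.

\begin{Proposition}\label{majorant}
For all $v\in\Omega$ and $x,z\in\L$, we have $M_x\preceq Y_x$ and $E_{xz}\preceq Y_xY_z^*$.
\end{Proposition}

\noindent{\bf Proof:}
Both statements hold in degree $0$. Suppose that they hold, for all $v$, $x$ and $z$, in all degrees less than $p$. Fix a monomial of degree $p$, and write $[f]$ for its coefficient in a series $f$. In a product of two series without constant term, this coefficient involves only degrees less than $p$.

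By (\ref{eqM}), the induction hypothesis and (\ref{treeeq}),
\[
|(\cL[M])_x|\le[h(x)+gY_x^2Y_x^*]=(\bA[Y])_x\ .
\]
Lemma \ref{maxlemma} gives $|[M_x]|\le[Y_x]$, which is the first statement.

For the second, put $f_{xz}=[E_{xz}]$ and $\varphi_{xz}=[Y_xY_z^*]$. The induction hypothesis and (\ref{treeeq}) give
\[
\big|[h(x)M_z^*-gE_{xx}E_{xz}]\big|\le\big[(h(x)+gY_x^2Y_x^*)Y_z^*\big]=(\bA\varphi_{\cdot z})_x\ .
\]
Therefore, by (\ref{eqE}),
\begin{equation}
|(\cL f_{\cdot z})_x|\le(\bA\varphi_{\cdot z})_x+g|S_{xz}|\,|f_{xx}|\ .
\label{loop}
\end{equation}
Lemma \ref{keylemma} applies to each coefficient of $Y^*$ and gives $|S_{xz}|Y_x^*\preceq S_{xx}Y_z^*$. Multiplying by $Y_x$, we find $|S_{xz}|\varphi_{xx}\le S_{xx}\varphi_{xz}$.

Let $\epsilon=\sup_{x,z,v}(|f_{xz}|-\varphi_{xz})$, which is finite, and suppose that $\epsilon>0$. The inequality just obtained, together with $|S_{xz}|\le S_{xx}$, gives
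\[
|S_{xz}|\,|f_{xx}|\le|S_{xz}|(\varphi_{xx}+\epsilon)\le S_{xx}(\varphi_{xz}+\epsilon)\ .
\]
Since $S_{xx}$ is bounded, there is a $\theta\in(0,1)$ such that $gS_{xx}\le\theta(m+gS_{xx})$ for all $x$ and $v$. Using $\bA\mathbf{1}\ge m$, we deduce from (\ref{loop}) that
\[
|(\cL f_{\cdot z})_x|\le\big(\bA(\varphi_{\cdot z}+\theta\epsilon\mathbf{1})\big)_x+gS_{xx}(\varphi_{xz}+\theta\epsilon)\ .
\]
Lemma \ref{maxlemma}, applied for each $z$, now gives $|f_{xz}|\le\varphi_{xz}+\theta\epsilon$. Thus $\epsilon\le\theta\epsilon$, a contradiction. Hence $\epsilon\le0$, and the induction is complete.
\qed

\medskip
Theorem \ref{treethm} is the statement $M_x\preceq Y_x$ at $v=0$, by (\ref{taylor}) and Lemma \ref{treelemma}.

\subsection{The clustering estimate and its optimality}

A tree in $\T_k$ has $3k-2$ edges. Fix the position of one leaf and sum over those of all other vertices, working towards the fixed leaf. By (\ref{rowsum}) each sum contributes at most $1/m$. Theorem \ref{treethm} thus gives $\K_{2k}\le|\T_k|\l^{k-1}m^{2-3k}$, which is the first inequality in (\ref{sharp}). The bounds $\binom{3j}{j}\le(27/4)^j$ and $\binom{2k}{k}\ge4^k/(2k)$ give
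\[
|\T_k|\le k!\,(k-1)!\,\Big(\frac{27}{8}\Big)^{k-1}\le\frac{(2k)!}{2}\Big(\frac{27}{32}\Big)^{k-1},
\]
and hence the second.

For optimality we use the standard fact, recalled in~\cite[\S2.2]{APS}, that in a fixed volume a truncated correlation is smooth in $\l\in[0,\infty)$ and has the sum of the connected Feynman diagrams as its Taylor series at $0$. The diagrams of lowest order are the trees in $\T_k$, with vertex weight $-\l$ and propagator $A^{-1}$. If $J$ is ferromagnetic then $A=\bA$, so the correlation in Theorem \ref{treethm} equals
\[
(-\l)^{k-1}\mathcal{T}(x_1,\ldots,x_{2k})+O(\l^k)\ .
\]
When $\L$ is a whole torus, (\ref{rowsum}) is then an equality. Therefore $\l^{1-k}\K_{2k}\to|\T_k|m^{2-3k}$ as $\l\to0$. With free boundary conditions, the same value is reached by monotone convergence on letting $\L$ increase to $\Z^d$ afterwards. This proves Theorem \ref{sharpthm}.
\qed

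\section{The general massive regime}

\subsection{The Langevin representation of the truncated correlations}\label{langsec}

Lemma \ref{maxlemma} needs diagonal dominance, so we change method. For $r>0$, an integer $p$, and a series $f$ with coefficients $f_\alpha$, let
\[
\|f\|=\sum_{|\alpha|\le p}|f_\alpha|\,r^{|\alpha|}\ ,
\]
where $|\alpha|$ is the degree of the monomial. We have $\|ff'\|\le\|f\|\,\|f'\|$ and $\|f^*\|=\|f\|$. This seminorm is applied to smooth functions of $h$ through their Taylor series. None of our estimates will depend on $p$.

\begin{Lemma}\label{transfer}
Let $X_t(x,b)$, $t\ge0$, be integrable complex random variables which are smooth in $b$. Assume that $\E X_t(x,b)\to\<\psi(x)\>_b$ as $t\to\infty$, for all $x$ and $b$. Assume also that, for some $r,U>0$,
\[
\|X_t(x,b+h)-X_t(x,b)\|\le U
\]
for all $t$, $x$, $b$, $p$ and every sample. Then $\K_n\le(n-1)!\,U\,r^{1-n}$ for all $n\ge2$ and all $b$.
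\end{Lemma}

\noindent{\bf Proof:}
Each derivative of $X_t$ in $b$ of positive order has a deterministic bound, uniform in $t$ and $b$. We may therefore differentiate under the expectation. By the Arzel\`a-Ascoli theorem, all derivatives of $\E X_t(x,\cdot)$ converge to those of the limit. Hence $\|\<\psi(x)\>_{b+h}-\<\psi(x)\>_b\|\le U$.

The terms of (\ref{taylor}) which contribute to a given monomial all carry the same cumulant, so there is no cancellation among them. For $i+j=n-1\le p$, the sum of the moduli of the cumulants is thus at most $i!\,j!\,Ur^{1-n}$. Correlations whose first argument is $\psi^*(x)$ are complex conjugates of these.
\qed

\medskip
Let $W_t$ be a standard Brownian motion in the real Euclidean space $\C^\L$, and let $\psi_t=\psi_t(\cdot,b)$ solve
\begin{equation}
d\psi_t=-\tfrac12\nabla H(\psi_t)\,dt+dW_t=\big(b-A\psi_t-g|\psi_t|^2\psi_t\big)dt+dW_t\ ,\qquad\psi_0=0\ .
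\label{langevin}
\end{equation}
For each path $W$, this is an ordinary differential equation for $\psi_t-W_t$. Its solution is global because $H$ is convex, and it is smooth in $b$. The measure $\<\,\cdot\,\>_b$ is invariant for this dynamics. Since $A\ge m_0$, the distance between two solutions driven by the same noise decays at least like $e^{-m_0t}$. Comparison with a stationary solution shows that $\E\psi_t(x,b)\to\<\psi(x)\>_b$.

Fix $b$ and the path $W$, and let $u_t(x)$ be the Taylor series of $\psi_t(x,b+h)-\psi_t(x,b)$. The noise cancels in this difference. We get $u_0=0$ and
\begin{equation}
\dot u_t=-(A+D_t)u_t+h-g\big(\psi_t^*u_t^2+2\psi_tu_tu_t^*+u_t^2u_t^*\big)\ ,
\label{jet}
\end{equation}
where products are taken site by site and $D_t\xi=g(2|\psi_t|^2\xi+\psi_t^2\xi^*)$. The map $D_t$ is $\R$-linear and symmetric, and at each site
\begin{equation}
\xi(y)\cdot(D_t\xi)(y)\ge g|\psi_t(y)|^2|\xi(y)|^2\ .
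\label{damping}
\end{equation}
The quadratic terms in (\ref{jet}) have unbounded coefficients. These will be compensated by the damping (\ref{damping}).

\subsection{The bound on the linearized propagator}\label{propsec}

Let $P(t,s)$ be the propagator of the equation $\dot\xi=-(A+D_t)\xi$. Its blocks $P_{xy}(t,s)$ are $\R$-linear maps $z\mapsto\gamma z+\gamma'z^*$ of $\C$, with operator norm $|P_{xy}|=|\gamma|+|\gamma'|$. They act on series by the same formula, and $\|P_{xy}f\|\le|P_{xy}|\,\|f\|$.

By dominated convergence, we can choose $\delta>0$, depending only on $J$, such that
\begin{equation}
\sum_{w\in\Z^d}|J(w)|\min\{2,e^{\delta|w|}-1\}\le\frac{m_0}2\ .
\label{delta}
\end{equation}
Let $K=\sum_{z\in\Z^d}e^{-\delta|z|}\ge1$.

\begin{Lemma}\label{proplemma}
For every path $W$ and all $t$ and $x$,
\[
\int_0^t\sum_{y\in\L}|P_{xy}(t,s)|\Big(\frac{m_0}4+\sqrt{m_0g}\,|\psi_s(y)|\Big)ds\le2K\ .
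\]
\end{Lemma}

\noindent{\bf Proof:}
Let $\omega\in\{1,i\}$ and $\xi_s=P(t,t-s)^{\top}\omega\delta_x$, where the transpose refers to the real inner product. Then $\dot\xi_s=-(A+D_{t-s})\xi_s$, and $\xi_s$ is never zero. For $z\in\Gamma$ put $\chi_z(y)=e^{-\delta|y-z|}$ and
\[
n_z=\|\chi_z\xi_s\|_2>0\ ,\qquad q_z=\sqrt g\,\|\psi_{t-s}\chi_z\xi_s\|_2\ ,\qquad c_z=\|(\chi_zA-A\chi_z)\xi_s\|_2\ .
\]
From $A\ge m_0$ and (\ref{damping}) we get $n_z\dot n_z\le-m_0n_z^2-q_z^2+n_zc_z$. Divide by $n_z$ and use $q_z^2/n_z+m_0n_z/4\ge\sqrt{m_0}\,q_z$. This gives
\begin{equation}
\dot n_z+\tfrac34m_0n_z+\sqrt{m_0}\,q_z\le c_z\ .
\label{energy}
\end{equation}

Since $\chi_z(y+w)=\chi_{z-w}(y)$, the commutator satisfies
\[
c_z\le\sum_w|J(w)|\ \|(\chi_{z-w}-\chi_z)\xi_s\|_2\ .
\]
The last norm is at most $n_{z-w}+n_z$, and also at most $(e^{\delta|w|}-1)n_z$. For each $w$, sum these two bounds over $z$ and keep the smaller result. By (\ref{delta}), $\sum_zc_z\le\frac{m_0}2\sum_zn_z$. Integrating (\ref{energy}) and summing over $z$ then yields
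\[
\int_0^t\sum_{z\in\Gamma}\Big(\frac{m_0}4n_z+\sqrt{m_0}\,q_z\Big)ds\le\sum_{z\in\Gamma}\chi_z(x)\le K\ .
\]
For $y\in\L$ we have $n_y\ge|\xi_s(y)|$ and $q_y\ge\sqrt g\,|\psi_{t-s}(y)|\,|\xi_s(y)|$. Finally, $|P_{xy}(t,t-s)|$ is at most the sum of $|\xi_s(y)|$ over the two choices of $\omega$.
\qed

\begin{Proposition}\label{smallprop}
For all $\l>0$, all $b$ and all $n\ge2$,
\[
\K_n\le(n-1)!\ \frac{32K}{m_0}\,\Big(\frac{768^2K^4\l}{2m_0^3}\Big)^{\frac n2-1}\ .
\]
\end{Proposition}

\noindent{\bf Proof:}
Choose
\[
U=\frac1{24K}\sqrt{\frac{m_0}g}\ ,\qquad r=\frac{m_0U}{32K}\ ,
\]
and let $U_t=\max_{s\le t}\max_x\|u_s(x)\|$. This function of $t$ is continuous, and $U_0=0$. Duhamel's formula for (\ref{jet}) and Lemma \ref{proplemma} give
\[
U_t\le\frac{8K}{m_0}\big(r+gU_t^3\big)+6K\sqrt{\frac g{m_0}}\ U_t^2\ .
\]
If $U_t=U$, the right-hand side equals $(\frac14+\frac1{72K}+\frac14)U<U$. So $U_t$ never reaches $U$, and Lemma \ref{transfer} applies with $X_t=\psi_t$.
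\qed

\subsection{The large self-interaction regime}\label{largesec}

The next estimate needs no positivity of $\hat J$.

\begin{Proposition}\label{largeprop}
There are absolute constants $c_1$ and $c_2$ such that, if $J\neq0$ and $\l\ge c_1\|J\|_1^2$, then $\K_n\le(n-1)!\,(c_2\l^{-1/4})^n$ for all $b$ and all $n\ge2$.
\end{Proposition}

We first treat a single site. For $a\ge0$ and $\tau\in\C$, let $\nu_\tau$ be the probability measure on $\C$ with density proportional to $e^{-\Phi}$, where $\Phi(z)=\frac14|z|^4+2a|z|^2-2\tau\cdot z$. Let $\mu(\tau)$ be its mean, and let $\sum_{i,j}\mu_{ij}(\tau)w^iw^{*j}$ be the Taylor series of $w\mapsto\mu(\tau+w)$.

\begin{Lemma}\label{onesite}
There are absolute constants $B,\rho_0>0$ such that, for all $a\ge0$, $\tau\in\C$ and $0\le\rho\le\rho_0$,
\[
\sum_{i+j\ge1}|\mu_{ij}(\tau)|\,\rho^{i+j}\le B\rho\ .
\]
In particular $\mu$ is Lipschitz with constant $B$.
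\end{Lemma}

\noindent{\bf Proof:}
Let $z_0$ minimize $\Phi$, and put $\Delta(w)=\Phi(z_0+w)-\Phi(z_0)$. Then
\[
\Delta(w)\ge\tfrac14\big[2|z_0|^2|w|^2+(2z_0\cdot w+|w|^2)^2\big]\ge\tfrac1{12}|w|^4\ ,
\]
because $2s^2+(2s+t)^2\ge t^2/3$ for real $s$ and $t$. By convexity, $\Delta(w)\ge\frac12\Delta(w)+\Delta(w/2)$. Since $\int e^{-\Delta(w/2)}dw=4\int e^{-\Delta(w)}dw$, it follows that
\[
\int e^{|z-z_0|}d\nu_\tau(z)\le4\sup_{s\ge0}e^{s-s^4/24}=:B_0\ .
\]
Let $\rho_1=1/(4B_0)$ and $f(w,w')=\int e^{w(z-z_0)^*+w'(z-z_0)}d\nu_\tau(z)$. For $|w|,|w'|\le\rho_1$, convexity of the exponential gives
\[
|f-1|\le\int\big(e^{2\rho_1|z-z_0|}-1\big)d\nu_\tau\le2\rho_1B_0=\tfrac12\ .
\]
So $\log f$ is holomorphic and bounded by $1$ on this bidisc. We have $\mu(\tau+w)=z_0+(\partial_{w'}\log f)(w,w^*)$, and Cauchy's estimates give $|\mu_{ij}|\le(j+1)\rho_1^{-i-j-1}$ for $i+j\ge1$. The lemma follows with $\rho_0=\rho_1/2$.
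\qed

\medskip
\noindent{\bf Proof of Proposition \ref{largeprop}:}
Take $c_1=(6B)^2$. The substitution $\psi=\l^{-1/4}\psi'$ replaces $J$ by $\l^{-1/2}J$ and $\l$ by $1$, and it produces the factor $\l^{-n/4}$. We may thus assume that $\l=1$ and $0<a=\|J\|_1\le1/(6B)$. The matrix $Q=2a-A$ is positive definite, and its rows have $l^1$ norm at most $3a$.

Introduce a second field $\tau\in\C^\L$, so that the joint density of $(\psi,\tau)$ is proportional to
\[
e^{-H(\psi)-(\tau-b-Q\psi)\cdot Q^{-1}(\tau-b-Q\psi)}
=e^{-(\tau-b)\cdot Q^{-1}(\tau-b)}\prod_xe^{-\frac14|\psi(x)|^4-2a|\psi(x)|^2+2\tau(x)\cdot\psi(x)}\ .
\]
The left-hand side shows that $\psi$ has the law $\<\,\cdot\,\>_b$. The right-hand side shows that, given $\tau$, the spin $\psi(x)$ has the law $\nu_{\tau(x)}$. Hence $\<\psi(x)\>_b=\E\mu(\tau(x))$.

If $e^{-\tilde H}$ is the density of $\tau$, then $-\frac12Q\nabla\tilde H=b-\tau+Q\mu(\tau)$, with $\mu$ acting site by site. The law of $\tau$ is therefore invariant for
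\[
d\tau_t=\big(b-\tau_t+Q\mu(\tau_t)\big)dt+Q^{1/2}dW_t\ .
\]
Since $3aB\le\frac12$, the sup norm distance between two solutions driven by the same noise decays at least like $e^{-t/2}$. Starting from $\tau_0=0$, we get $\E\mu(\tau_t(x,b))\to\<\psi(x)\>_b$.

The Taylor series $u_t(x)$ of $\tau_t(x,b+h)-\tau_t(x,b)$ satisfies
\[
u_t(x)=\int_0^te^{s-t}\Big[h(x)+\sum_yQ(x,y)\sum_{i+j\ge1}\mu_{ij}(\tau_s(y))\,u_s(y)^iu_s^*(y)^j\Big]ds\ .
\]
Take $r=\rho_0/3$ and define $U_t$ as before. As long as $U_t\le\rho_0$, Lemma \ref{onesite} gives $U_t\le r+U_t/2$, that is, $U_t\le2\rho_0/3$. By continuity this holds for all $t$. Using Lemma \ref{onesite} once more, we see that Lemma \ref{transfer} applies to $X_t=\mu(\tau_t)$ with $U=B\rho_0$.
\qed

\subsection{End of the proof of Theorem \ref{generalthm}}

Let $\l_1=\max\{1,c_1\|J\|_1^2\}$. The bound (\ref{general}) follows from Proposition \ref{smallprop} when $\l\le1$, and from Proposition \ref{largeprop} when $\l\ge\l_1$. For $1\le\l\le\l_1$, use Proposition \ref{smallprop} and $\l^{n/2-1}\le\l_1^{3n/4}\l^{-n/4}$.

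Now let $b=0$ and $S(x,y)=\<\psi(x)\psi^*(y)\>$. Taking $F=\psi^*(y)$ in (\ref{ibp}) gives $AS+gR=1$, where
\[
R(x,y)=\<\psi(x),\psi(x),\psi^*(x),\psi^*(y)\>^{\rm T}+2S(x,x)S(x,y)\ .
\]
The rows of $R$ have $l^1$ norm at most $\K_4+2\K_2^2$, which is bounded uniformly in $\l$ and $\L$ by (\ref{general}). The rows of $A^{-1}=\lim_{\l\to0}S$ have $l^1$ norm at most $\sup_\l\K_2$. As $S-A^{-1}=-gA^{-1}R$, we obtain (\ref{twopt}) after enlarging $c(J)$.
\qed

\section{Lower bounds}

In this section $b=0$ and $S(x,y)=\<\psi(x)\psi^*(y)\>$. For a unit vector $f\in\C^\L$, let
\[
X_1=\sum_xf^*(x)\psi(x)\ ,\qquad X_2=\sum_xf^*(x)\frac{\partial H}{\partial\psi^*(x)}\ .
\]
By (\ref{ibp}), $\<X_1^*X_2\>=1$ and $\<|X_2|^2\>=f\cdot Af+\l\sum_x|f(x)|^2S(x,x)$. The Cauchy-Schwarz inequality gives the Cram\'er-Rao bound
\begin{equation}
1\le(f\cdot Sf)\Big(f\cdot Af+\l\sum_x|f(x)|^2S(x,x)\Big)\ .
\label{cr}
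\end{equation}

\subsection{The growth of the truncated correlations}

We prove Theorem \ref{lowerthm}. Fix $x\in\L$ and let $s=S(x,x)$. With $f=\delta_x$, (\ref{cr}) gives $1\le s(\|J\|_1+\l s)$, which implies $s\ge1/\sigma$. Let $X=\Re\psi(x)$ and $F(z)=\<e^{zX}\>$. The function $F$ is even and entire. The cumulants $\kappa_n$ of $X$ satisfy $\kappa_2=s/2$ and, by multilinearity, $|\kappa_n|\le\K_n$.

\begin{Lemma}\label{growth}
There is an absolute constant $B_1$ such that $\log|F(z)|\le B_1\l^{-1/3}|z|^{4/3}$ for all $z\in\C$.
\end{Lemma}

\noindent{\bf Proof:}
Since $|F(z)|\le F(\Re z)$, we may take $z$ real. Write the density of $\psi(x)$ as $e^{-\l|\zeta|^4/4}q(\zeta)$. Marginals of log-concave functions are log-concave~\cite{Prekopa}, so $q$ is log-concave. It is also rotation invariant, and hence nonincreasing in $|\zeta|$. The angular average of $e^{z\Re\zeta}$ is nondecreasing in $|\zeta|$. By Chebyshev's association inequality, replacing $q$ by a constant can only increase $F(z)$.

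For constant $q$, scaling reduces the claim to $\l=1$. In that case $\log F(z)$ is $O(z^2)$ near $0$, and it is $O(|z|^{4/3})$ at infinity by Young's inequality.
\qed

\medskip
Let $\rho$ be smaller than the radius of convergence of $\log F(z)=\sum_n\kappa_nz^n/n!$. Carath\'eodory's coefficient inequality and Lemma \ref{growth} give
\[
\frac s4\,\rho^2\le2\max_{|z|=\rho}\log|F(z)|\le2B_1\l^{-1/3}\rho^{4/3}\ .
\]
Thus $\rho^{-2}\ge\l s^3/(8B_1)^3$. The first assertion of the theorem follows from the Cauchy-Hadamard formula.

For the second, we have $A(y,y')\le0$ for all distinct $y,y'\in\L$. We can then use the Lee-Yang theorem for two-component $|\psi|^4$ ferromagnets~\cite{DN,LiebSokal}. It states that $\<\exp\sum_yz_y\Re\psi(y)\>\neq0$ whenever $\Re z_y>0$ for all $y$. By Hurwitz's theorem and evenness, all zeros of $F$ are purely imaginary. Since $F$ has order at most $4/3$, Hadamard's theorem gives, as in~\cite{Newman},
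\[
F(z)=\prod_j(1+\gamma_jz^2)\ ,\qquad|\kappa_{2k}|=\frac{(2k)!}k\,p_k\ ,\qquad p_k=\sum_j\gamma_j^k\ ,
\]
with $\gamma_j>0$ and $p_1=s/4$. For real $z$ we have $\log F(z)\ge p_1z^2-p_2z^4/2$. Taking $z^2=p_1/p_2$ and using Lemma \ref{growth}, we obtain $p_2\ge\l p_1^4/(2B_1)^3$. Jensen's inequality with the weights $\gamma_j/p_1$ now gives
\[
p_k\ge p_1\Big(\frac{p_2}{p_1}\Big)^{k-1}\ge\frac{\l^{k-1}p_1^{3k-2}}{(2B_1)^{3k-3}}\ .
\]
As $p_1\ge1/(4\sigma)$, Theorem \ref{lowerthm} follows.
\qed

\subsection{The necessity of the hypotheses on the pair potential}

We prove Theorem \ref{necthm}. The matrix $S$ is Hermitian and its rows have $l^1$ norm at most $c$, so $S\le c$ as a quadratic form. By (\ref{cr}), $1\le c\,(f\cdot Af+\l c)$ for all unit vectors $f$. Letting $\l\to0$, we get $A\ge1/c$ in every volume, and therefore $\hat J\ge1/c$ almost everywhere. It also follows that $S\to A^{-1}$, so the rows of $A^{-1}$ have $l^1$ norm at most $c$.

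Let $A_\infty$ be convolution by $J$ on $l^2(\Z^d)$, which is bounded and invertible, and let $\Pi$ be the projection onto $l^2(\L)$. For $f\in l^2(\Z^d)$,
\[
A^{-1}\Pi f-\Pi A_\infty^{-1}f=A^{-1}\Pi A_\infty(1-\Pi)A_\infty^{-1}f\ ,
\]
and this tends to $0$ as $\L$ increases to $\Z^d$. By Fatou's lemma, the Fourier coefficients of $1/\hat J$ are absolutely summable. So $1/\hat J$ agrees almost everywhere with a continuous function, which is at least $1/\|\hat J\|_\infty$. By Wiener's lemma, its reciprocal also has absolutely summable Fourier coefficients. Hence $\|J\|_1<\infty$.
\qed

\begin{thebibliography}{99}

\bibitem{APS}
A.~Abdesselam, A.~Procacci and B.~Scoppola.
Clustering bounds on $n$-point correlations for unbounded spin systems.
J. Stat. Phys. 136 (2009), 405--452. arXiv:0901.4756.

\bibitem{Aizenman}
M.~Aizenman.
Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II.
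Comm. Math. Phys. 86 (1982), 1--48.

\bibitem{BB}
R.~Bauerschmidt and T.~Bodineau.
A very simple proof of the LSI for high temperature spin systems.
J. Funct. Anal. 276 (2019), 2582--2588.

\bibitem{BFSokal}
D.~C.~Brydges, J.~Fr\"ohlich and A.~D.~Sokal.
The random-walk representation of classical spin systems and correlation inequalities. II. The skeleton inequalities.
Comm. Math. Phys. 91 (1983), 117--139.

\bibitem{BFSpencer}
D.~C.~Brydges, J.~Fr\"ohlich and T.~Spencer.
The random walk representation of classical spin systems and correlation inequalities.
Comm. Math. Phys. 83 (1982), 123--150.

\bibitem{CJN}
F.~Camia, J.~Jiang and C.~M.~Newman.
Monotonicity of Ursell functions in the Ising model.
Comm. Math. Phys. 401 (2023), 2459--2482.

\bibitem{DN}
F.~Dunlop and C.~M.~Newman.
Multicomponent field theories and classical rotators.
Comm. Math. Phys. 44 (1975), 223--235.

\bibitem{FGPV}
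L.~Ferdinand, R.~Gurau, C.~I.~Perez-Sanchez and F.~Vignes-Tourneret.
Borel summability of the $1/N$ expansion in quartic $O(N)$-vector models.
arXiv:2209.09045, 2022.

\bibitem{HS}
B.~Helffer and J.~Sj\"ostrand.
On the correlation for Kac-like models in the convex case.
J. Stat. Phys. 74 (1994), 349--409.

\bibitem{LiebSokal}
E.~H.~Lieb and A.~D.~Sokal.
A general Lee-Yang theorem for one-component and multicomponent ferromagnets.
Comm. Math. Phys. 80 (1981), 153--179.

\bibitem{Lohmann}
M.~Lohmann.
Single scale cluster expansions with applications to many Boson and unbounded spin systems.
arXiv:1411.1107, 2014.

\bibitem{LS}
J.~Lukkarinen and H.~Spohn.
Weakly nonlinear Schr\"odinger equation with random initial data.
Invent. Math. 183 (2011), 79--188. arXiv:0901.3283.

\bibitem{MR}
J.~Magnen and V.~Rivasseau.
Constructive $\phi^4$ field theory without tears.
Ann. Henri Poincar\'e 9 (2008), 403--424. arXiv:0706.2457.

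\bibitem{MP}
M.~Michelen and W.~Perkins.
Analyticity for classical gasses via recursion.
Comm. Math. Phys. 399 (2023), 367--388.

\bibitem{NS}
A.~Naddaf and T.~Spencer.
On homogenization and scaling limit of some gradient perturbations of a massless free field.
Comm. Math. Phys. 183 (1997), 55--84.

\bibitem{Newman}
C.~M.~Newman.
Inequalities for Ising models and field theories which obey the Lee-Yang theorem.
Comm. Math. Phys. 41 (1975), 1--9.

\bibitem{PW}
G.~Parisi and Y.-S.~Wu.
Perturbation theory without gauge fixing.
Sci. Sinica 24 (1981), 483--496.

\bibitem{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{Rivasseau}
V.~Rivasseau.
Multiscale loop vertex expansion for cumulants, the $\phi^4_2$ model.
arXiv:2608.27188, 2026.

\bibitem{Shlosman}
S.~B.~Shlosman.
Signs of the Ising model Ursell functions.
Comm. Math. Phys. 102 (1986), 679--686.

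\bibitem{Sjostrand}
J.~Sj\"ostrand.
Wiener type algebras of pseudodifferential operators.
S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, Palaiseau, 1995.

\end{thebibliography}
\end{document}
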